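\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsfonts}
\usepackage{amsmath,latexsym}

\newcommand{\bepr}{\noindent{\em Proof}. }
\newcommand{\enpr}{\hfill \rule{.5em}{.5em}\bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\Div}{{\rm Div}\,}
\newcommand{\m}{{\sf m}}

\newtheorem{defin}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{notat}{Notation}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Compensated Integrability up to the boundary: optimal constants and Lipschitz domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Serre estimated $(\det A)^{1/n}$ in $L^{n/(n-1)}(U)$, for a positive symmetric tensor $A$ over a bounded $C^3$-domain, in terms of the Divergence, the tangential part of the normal trace and the mass of $A$. We find the optimal form of this inequality. The best possible leading constant is that of a half-space. A Lipschitz domain admits this constant if and only if its complement has positive reach $r$. The best coefficient of the mass is then $1/r$, up to factors that depend only on the dimension.

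With a smaller leading constant, the inequality holds in every bounded Lipschitz domain. It may fail in H\"older domains, and in bi-Lipschitz images of a square. We also give an estimate for inviscid gases in Lipschitz vessels, which is sharp for convex ones.
\end{abstract}

\paragraph{Notations}

The dimension is $n\ge2$, and $n'=\frac n{n-1}$. The unit ball of $\R^n$ is $B$ and its volume is $\omega_n$. The letter $c_n$ stands for various constants that depend on $n$ alone.

Unless otherwise stated, $U\subset\R^n$ is a bounded domain whose boundary is locally a Lipschitz graph. Its outer unit normal $\nu$ exists almost everywhere. We put $F=\R^n\setminus U$ and $d(x)={\rm dist}(x,F)$.

A {\em positive tensor} is a finite measure $A$ over $U$, with values in the positive semi-definite symmetric matrices. Its mass is $\|A\|=\int\Tr A$. If $A=A_0\Tr A$, the measure $(\det A)^{1/n}$ is $(\det A_0)^{1/n}\Tr A$; we always denote it by $a$. An upper bound of $\|a\|_{n'}$ includes the assertion that $a$ is a function in $L^{n'}(U)$. The total mass of a measure $\mu$ is $\|\mu\|$.

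We write $f^\epsilon$ for the convolution of $f$ with a standard mollifier. For a convex function $\varphi$, the expression $\det{\rm D}^2\varphi$ refers to the Hessian in the almost-everywhere sense.

\section{Introduction and main results}

Compensated Integrability \cite{Ser_DPT,Ser_JMPA} says that a positive tensor over $\R^n$, whose row-wise Divergence is a finite measure, satisfies
$$n\omega_n^{1/n}\|a\|_{n'}\le\|\Div A\|.$$
In a bounded domain, one may add the mass of the normal trace $\gamma_\nu A$ to the right-hand side \cite{Ser_DPT,Pham}. For a gas, this mass is the pressure on the wall, which is not part of the data. The main theorem of \cite{Ser_bdd} needs only the tangential part $\gamma^\tau_\nu A$: if $\partial U$ is of class $C^3$, then
\begin{equation}\label{eq:Serre}
\|a\|_{n'}\le c_n\left(\|\Div A\|+\|\gamma_\nu^\tau A\|+K(\partial U)\|A\|\right).
\end{equation}
Here $K(\partial U)=\max\{L^{-1},L\|{\rm D}^2\nu\|_\infty\}$, and $L$ is the width of the largest two-sided neighbourhood of $\partial U$ on which the nearest-point projection is defined. The proof reflects $A$ across the boundary, which accounts for the three derivatives. We know of no later improvement of (\ref{eq:Serre}).

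We ask which constants are possible in (\ref{eq:Serre}), and what the geometric factor really is. Since the tangential part of a distribution makes no sense on a rough boundary, we first restate the hypothesis.

\begin{defin}
A field $X\in C^1(\R^n;\R^n)$ is {\em inward} if $X\cdot\nu\le0$ almost everywhere on $\partial U$. A {\em load} of the positive tensor $A$ is a finite measure $\mu\ge0$ over $\bar U$ such that
\begin{equation}\label{eq:load}
\langle A,\nabla X\rangle\le\int_{\bar U}|X|\,d\mu\qquad\hbox{for every inward field }X.
\end{equation}
\end{defin}

For instance, if $\gamma_\nu A=p\nu+f$ with $0\le p\in L^1(\partial U)$ and $f$ a finite measure, Green's formula shows that $|\Div A|+|f|$ is a load. When $\partial U$ is $C^2$, the least mass of a load is exactly $\|\Div A\|+\|\gamma_\nu^\tau A\|$; see Appendix \ref{ap:load}.

Given $S>0$ and $K\ge0$, we say that {\em $U$ satisfies} ${\rm CI}(S,K)$ if
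\begin{equation}\label{eq:CI}
S\,\|a\|_{n'}\le\|\mu\|+K\|A\|
\end{equation}
for every positive tensor $A$ and every load $\mu$ of $A$. The relevant length is a one-sided version of $L$.

\begin{notat}
We denote by $r(U)$ the supremum of the numbers $r\ge0$ such that every $x\in U$ with $d(x)<r$ has a unique nearest point $\pi(x)$ on $\partial U$. We also set
$$S_n=n\left(\frac{\omega_n}2\right)^{1/n}.$$
\end{notat}

Thus $r(U)$ is the reach of $F$ in the sense of Federer \cite{Fed}, the radius of a ball that can roll along the wall from inside. Our main result is the following.

\begin{thm}\label{th:main}
Let $U\subset\R^n$ be a bounded Lipschitz domain.
\begin{enumerate}
\item If $S>S_n$, then ${\rm CI}(S,K)$ fails for every $K$.
\item The inequality ${\rm CI}(S_n,K)$ holds for some $K$ if and only if $r(U)>0$. The least such $K$, denoted $K_*(U)$, satisfies
\begin{equation}\label{eq:Kstar}
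\frac{\omega_n}{2\pi\omega_{n-1}}\,\frac1{r(U)}\le K_*(U)\le\frac{c_n}{r(U)}\,.
\end{equation}
\end{enumerate}
\end{thm}

The constant in (\ref{eq:Kstar}) does not depend on the Lipschitz character of $U$. In the language of \cite{Ser_bdd}, we obtain:

\begin{cor}\label{c:C2}
If $\partial U$ is of class $C^2$, every positive tensor such that $\Div A$ and $\gamma_\nu^\tau A$ are finite measures satisfies
$$n\left(\frac{\omega_n}2\right)^{1/n}\|a\|_{n'}\le\|\Div A\|+\|\gamma_\nu^\tau A\|+\frac{c_n}{r(U)}\,\|A\|.$$
The constant on the left cannot be increased. With this constant, the coefficient of $\|A\|$ is optimal in every such domain, up to a dimensional factor.
\end{cor}

This contains (\ref{eq:Serre}), because $1/r(U)\le1/L\le K(\partial U)$. The derivatives of the curvature have disappeared. So have the negative curvatures and the thickness of the obstacles: thin plates, wires and re-entrant edges cost nothing by themselves.

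\bigskip

A convex corner forces $r(U)=0$, and a smaller $S$ must then be accepted. For $b\in\partial U$ and $\ell>0$, define
$$V(b,\ell)=\{\xi\in\bar B\,:\,\xi\cdot\nu\le0\hbox{ a.e. on }\partial U\cap B(b,\ell)\},\qquad\theta(\ell)=\inf_{b\in\partial U}\frac{|V(b,\ell)|}{\omega_n}\,.$$
The Lipschitz property implies that $\theta(\ell)>0$ for small $\ell$.

\begin{thm}\label{th:Lip}
Every bounded Lipschitz domain satisfies
$${\rm CI}\left(n(\theta(\ell)\omega_n)^{1/n},\,c_n/\ell\right)$$
for each $\ell$ such that $\theta(\ell)>0$. If $U$ is convex or of class $C^1$, then $n(\theta(0+)\omega_n)^{1/n}$ is the supremum of the numbers $S$ for which ${\rm CI}(S,K)$ holds with some $K$.
\end{thm}

The Lipschitz assumption cannot be replaced by H\"older regularity, or by bi-Lipschitz equivalence with a cube (Paragraph \ref{ss:rough}). In convex domains, the exact coefficient of the mass is also available.

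\begin{thm}\label{th:conv}
If $U$ is bounded and convex, every positive tensor $A$ with a load $\mu$ satisfies
$$n|U|^{1/n}\|a\|_{n'}\le{\rm diam}(U)\,\|\mu\|+\|A\|.$$
Equality holds for $A=I_n$ and $\mu=0$.
\end{thm}

Our application is to the Euler equations in a vessel $\Omega\subset\R^d$, with the slip condition (in this context $d=n-1$ is the space dimension). The density is $\rho$, the velocity $u$ and the pressure $p$. The notion of flow is specified in Section \ref{s:GD}; no equation of state is needed.

\begin{thm}\label{th:GD}
Let $\Omega$ be a bounded Lipschitz domain. There are constants $C_1,C_2$, depending only on $\Omega$, such that every flow of mass $M$, whose kinetic energy at times $0$ and $T$ is at most $E$, satisfies
$$\int_0^T\!\!\int_\Omega\rho^{\frac1d}p\,dy\,dt\le\left(\frac M{|\Omega|}\right)^{\frac1d}\left(C_1\int_0^T\!\!\int_\Omega\Big(p+\frac{\rho|u|^2}d\Big)dy\,dt+C_2\sqrt{2ME}\right).$$
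If $\Omega$ is convex, one may take $C_1=1$ and $C_2=\frac2d\,{\rm diam}(\Omega)$. Equality then holds for a uniform gas at rest, with $E=0$.
\end{thm}

For a polytropic gas, the integral on the right is bounded by a multiple of $T$ times the initial energy. We thus recover the bound of \cite{Ser_bdd}, without any assumption on the curvature.

\paragraph{Discussion.}
For a scalar tensor $A=fI_n$, the measure $|\nabla f|$ is a load and (\ref{eq:CI}) is a Sobolev inequality. The role of the half-space constant in such inequalities goes back to Cherrier \cite{Che}. Whether a best constant can be reached, and not merely approached, is a classical question; see Li \& Zhu \cite{LZ} for $H^1$ on manifolds with boundary, and Druet \cite{Dru} for $W^{1,1}$ on closed manifolds. Outside a convex set, the scalar inequality with constant $S_n$ and $K=0$ is due to Choe, Ghomi \& Ritor\'e \cite{CGR}.

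We do not extend $A$; we construct test fields for (\ref{eq:load}). Theorems \ref{th:Lip}, \ref{th:conv} and \ref{th:GD} are short consequences of the transport argument of \cite{Ser_DPT}, with a suitable target. The choice of a conical target is that of Figalli \& Indrei \cite{FI}.

The upper bound in (\ref{eq:Kstar}) takes more work. It rests on a count of contact sets in the manner of Cabr\'e \cite{Cab}, and borrows two known devices. One is the addition of a parameter, with a measure whose projections are uniform, which comes from Brendle's method \cite{Bre}; see also \cite{Pham}. The other is the reflection of the cells of a convex function, used by Liu, Wang \& Weng \cite{LWW} to reprove the result of \cite{CGR}. Their comparison needs a convex obstacle. We replace it by an oblique reflection that exchanges two quadrants, which works for any obstacle of positive reach. This leaves an error of first order, and a separate argument removes it.

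We do not determine the best $c_n$ in (\ref{eq:Kstar}). Nor do we characterize the non-Lipschitz domains that satisfy (\ref{eq:CI}) with a non-optimal $S$.

\paragraph{Plan of the article.}
Section \ref{s:test} gathers the elementary tools, and proves the inequalities of Theorems \ref{th:Lip} and \ref{th:conv}. The upper bound in (\ref{eq:Kstar}) is established in Section \ref{s:sharp}. Section \ref{s:obs} contains the optimality statements and the counter-examples. Gas dynamics is treated in Section \ref{s:GD}. The appendix relates loads to the normal trace.

\section{Test fields and localization}\label{s:test}

\subsection{Localization}

Let $\mu$ be a load of $A$. If $\chi\ge0$ is $C^1$, then $\chi X$ is inward whenever $X$ is. Since
$$\langle\chi A,\nabla X\rangle=\langle A,\nabla(\chi X)\rangle-\langle A,X\otimes\nabla\chi\rangle,$$
the measure $\chi\mu+|\nabla\chi|\Tr A$ is a load of $\chi A$. If $\chi\ge0$ is only Lipschitz, a mollification shows that
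\begin{equation}\label{eq:lipload}
\chi\mu+{\rm Lip}(\chi)\,\Tr A\quad\hbox{is a load of }\chi A.
\end{equation}
If $A$ and $\mu$ are supported in a compact set, a cut-off shows that (\ref{eq:load}) holds for fields that are defined and inward only near that set.

\begin{lemma}\label{l:loc}
Suppose that (\ref{eq:CI}) holds whenever $A$ and $\mu$ are supported in a common set of diameter at most $\delta$. Then $U$ satisfies ${\rm CI}(S,K+c_n/\delta)$.
\end{lemma}

\bepr
Take a smooth partition of unity $(\chi_i)$, with supports of diameter at most $\delta$ and $\sum|\nabla\chi_i|\le c_n/\delta$. Apply the assumption to each $\chi_iA$, and sum, using $a=\sum\chi_ia$.
\enpr

We shall also use a smooth field $Z$ such that $Z\cdot\nu\ge1$ almost everywhere on $\partial U$. It is obtained by gluing, with a partition of unity, constant fields transversal to the local graphs.

\subsection{Convex potentials}

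In what follows, a {\em density} is a function $g\in C_c(U)$ with $g\ge0$ and $\int g=1$. By the duality between $L^n$ and $L^{n'}$,
\begin{equation}\label{eq:dual}
\|a\|_{n'}=\sup\{\langle a,g^{1/n}\rangle\,:\,g\hbox{ a density}\}.
\end{equation}

\begin{lemma}\label{l:amgm}
Let $\varphi$ be convex in a neighbourhood of the support of $A$, with $\det{\rm D}^2\varphi\ge vg$ almost everywhere, where $v>0$ and $g$ is a density. Then
$$\liminf_{\epsilon\to0}\,\langle A,{\rm D}^2\varphi^\epsilon\rangle\ge n\,v^{1/n}\langle a,g^{1/n}\rangle.$$
\end{lemma}

\bepr
The singular part of ${\rm D}^2\varphi$ is non-negative, and $\det^{1/n}$ is monotone and concave over positive matrices. Hence $(\det{\rm D}^2\varphi^\epsilon)^{1/n}\ge v^{1/n}(g^{1/n})^\epsilon$, and the right-hand side converges uniformly. Conclude with the inequality $P:Q\ge n(\det P\det Q)^{1/n}$ for positive matrices.
\enpr

We recall the theorem of Brenier and McCann \cite{Bren,McC}. Given a density $g$ and a convex body $V$, there is a convex function $\varphi$ over $\R^n$ with $\nabla\varphi\in V$ and $\det{\rm D}^2\varphi\ge|V|g$ almost everywhere. Note that $\nabla\varphi^\epsilon$ takes its values in $V$ too.

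\subsection{The inequalities of Theorems \ref{th:Lip} and \ref{th:conv}}

Let $A$ and $\mu$ be supported in a compact set of diameter at most $\ell/2$. If this set contains a point $b\in\partial U$, take $V=V(b,\ell)$. Otherwise take $V=\bar B$. The field $X=\nabla\varphi^\epsilon$ is inward near the support, and $|X|\le1$. Lemma \ref{l:amgm} and (\ref{eq:dual}) give $n|V|^{1/n}\|a\|_{n'}\le\|\mu\|$. The inequality of Theorem \ref{th:Lip} follows from Lemma \ref{l:loc}.

If $U$ is convex, take instead $V=\bar U$ and $X(x)=\nabla\varphi^\epsilon(x)-x$. This field is inward, and $|X|\le{\rm diam}(U)$ over $\bar U$. Therefore
$$\langle A,{\rm D}^2\varphi^\epsilon\rangle\le{\rm diam}(U)\|\mu\|+\|A\|,$$
which proves the inequality of Theorem \ref{th:conv}. For $A=I_n$, the zero measure is a load by the divergence theorem, and both sides equal $n|U|$.

\section{The sharp inequality}\label{s:sharp}

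We prove the upper bound in (\ref{eq:Kstar}). After a dilation, we may assume $r(U)=1$. Two facts from \cite[Theorems 4.8 and 4.18]{Fed} are needed. The projection $\pi$ onto $F$ is continuous on $\{d<1\}$. Moreover
\begin{equation}\label{eq:reach}
N\cdot(y'-y)\le\tfrac12|y'-y|^2\qquad\hbox{for all }y'\in F,
\end{equation}
whenever the unit vector $N$ is normal to $F$ at $y$. This applies to $N=-\nu(y)$ at the points of differentiability of $\partial U$. It applies also to $y=\pi(z)$ and $N=(z-y)/d(z)$ when $0<d(z)<1$. It means that $B(y+N,1)\subset U$.

\subsection{A potential with a Neumann condition}

The origin of $\R^n$ is arbitrary. Let $Q=\{z\in U\,:\,|z|<1,\ d(z)<1\}$.

\begin{prop}\label{p:pot}
For every density $g$, there is a function $\psi:\R^n\to\R$ such that
\begin{itemize}
\item[\rm(a)] $\psi+\frac92|x|^2$ is convex, and $\det({\rm D}^2\psi+9I_n)\ge\frac{\omega_n}2\,g$ almost everywhere;
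\item[\rm(b)] $|\nabla\psi(x)|\le1+5|x|$ almost everywhere;
\item[\rm(c)] $\psi(\pi(z))\le\psi(z)+5d(z)^2$ for every $z\in Q$.
\end{itemize}
\end{prop}

\bepr
We lift each point $x$ to $\hat x=(x,-\frac12|x|^2)\in\R^{n+1}$, and write $\Xi=(\xi,\sigma)$ for the dual variable. On the unit ball of $\R^{n+1}$, we use the rotation-invariant measure
$$d\m=\frac{d\Xi}{\pi\sqrt{1-|\Xi|^2}}\,.$$
Since $\int_{-h}^h(h^2-s^2)^{-1/2}ds=\pi$, its orthogonal projection on any hyperplane through the origin is the Lebesgue measure of the unit $n$-ball. In particular, its total mass is $\omega_n$.

\medskip

{\em Step 1: a finite problem.} Fix distinct points $x_1,\dots,x_p\in U$, weights $g_j>0$ of sum one, and finitely many points $z_k\in Q$. Write $y_k=\pi(z_k)$ and $z_k=y_k+d_kN_k$, with $d_k=d(z_k)$. Note that $|y_k|\le2$. Put $e_k=2|y_k|d_k+d_k^2$.

Let $\cal S$ be the set of convex $1$-Lipschitz functions $\Phi$ on $\R^{n+1}$ such that
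\begin{equation}\label{eq:constr}
\Phi(\hat y_k)\le\Phi(\hat z_k)+e_k\qquad\hbox{for all }k.
\end{equation}
It contains the constants, and is stable under addition of constants and under finite-valued suprema. For $u\in\R^p$, let $\Phi_u$ be the largest element of $\cal S$ such that $\Phi(\hat x_j)\le u_j$ for all $j$. Then $|\Phi_u-\Phi_{u'}|\le\max_j|u_j-u'_j|$.

Set $w_k=\Phi_u(\hat z_k)+e_k$. Let $\tilde\Phi$ be the largest convex $1$-Lipschitz function such that $\tilde\Phi(\hat x_j)\le u_j$ and $\tilde\Phi(\hat y_k)\le w_k$ for all $j,k$. We have $\tilde\Phi\ge\Phi_u$, whence $\tilde\Phi(\hat y_k)\le\tilde\Phi(\hat z_k)+e_k$. Thus $\tilde\Phi\in{\cal S}$, and $\tilde\Phi=\Phi_u$. Consequently, if $|\Xi|\le1$ and
\begin{equation}\label{eq:v}
v(\Xi)=\max\left\{\max_j(\Xi\cdot\hat x_j-u_j),\ \max_k(\Xi\cdot\hat y_k-w_k)\right\},
\end{equation}
then the affine function $P\mapsto\Xi\cdot P-v(\Xi)$ lies below $\Phi_u$.

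\medskip

{\em Step 2: the wall takes at most half of the slopes.} We claim that
\begin{equation}\label{eq:half}
\sum_{j\,:\,\Phi_u(\hat x_j)=u_j}\m\big(\partial\Phi_u(\hat x_j)\big)\ge\frac{\omega_n}2\,.
\end{equation}
If the maximum in (\ref{eq:v}) is reached at some $j$, then $\Phi_u(\hat x_j)=u_j$ and $\Xi\in\partial\Phi_u(\hat x_j)$. It is therefore enough to show that the set $\cal B$ of the remaining $\Xi$ has measure at most $\omega_n/2$. If there is no $z_k$, this set is empty.

Otherwise, partition the unit ball into cells $J_k$, where $\Xi\in J_k$ if $k$ is the first index $l$ that maximizes $\Xi\cdot\hat y_l-w_l$. Let $W_k=(N_k+y_k,1)$. By (\ref{eq:reach}),
$$W_k\cdot(\hat y_l-\hat y_k)=N_k\cdot(y_l-y_k)-\tfrac12|y_l-y_k|^2\le0.$$
Hence, if $\Xi\in J_k$ and $t\ge0$, the point $\Xi+tW_k$ belongs to $J_k$ as long as it is in the ball.

Let $R_k$ be the orthogonal reflection across $W_k^\perp$, and let $\sigma_k$ denote the last coordinate of $R_k\Xi$. Then
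$$R_k\Xi=\Xi+(\sigma_k-\sigma)W_k,$$
and $R_k$ exchanges the linear forms $\sigma$ and $\sigma_k$. It thus maps $J_k\cap\{\sigma<0<\sigma_k\}$ into $J_k\cap\{\sigma_k<0<\sigma\}$, and it preserves $\m$. Adding the measure of $J_k\cap\{\sigma>0,\,\sigma_k>0\}$ to both, we find
$$\m(J_k\cap\{\sigma_k>0\})\le\m(J_k\cap\{\sigma>0\}).$$
The half-space on the right does not depend on $k$. Summing, we obtain
\begin{equation}\label{eq:count}
\sum_k\m(J_k\cap\{\sigma_k>0\})\le\m\{\sigma>0\}=\frac{\omega_n}2\,.
\end{equation}

It remains to check that $\sigma_k>0$ on ${\cal B}\cap J_k$. On this set, $v(\Xi)=\Xi\cdot\hat y_k-w_k$, and Step 1 gives
$$-e_k=\Phi_u(\hat z_k)-w_k\ge\Xi\cdot(\hat z_k-\hat y_k)=d_k(\xi-\sigma y_k)\cdot N_k-\tfrac12\sigma d_k^2.$$
Therefore $(\xi-\sigma y_k)\cdot N_k<-2|y_k|$. On the other hand,
$$-\tfrac12|W_k|^2\sigma_k=\Xi\cdot W_k-\tfrac12|W_k|^2\sigma=(\xi-\sigma y_k)\cdot N_k+\Xi\cdot\hat y_k.$$
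Since $|\hat y_k|\le2|y_k|$, the right-hand side is negative. So $\sigma_k>0$, and (\ref{eq:half}) follows from (\ref{eq:count}).

\medskip

{\em Step 3: choice of the heights.} Let $\Delta\subset\R^p$ be the standard simplex, and take $\Lambda>p\max_{i,j}|\hat x_i-\hat x_j|$. For $s\in\Delta$ put $u=-\Lambda s$, and define
$$E_j=\left\{s\in\Delta\,:\,\m\big(\partial\Phi_u(\hat x_j)\big)\ge\tfrac12\omega_ng_j\right\}.$$
These sets are closed, because subdifferentials are upper semi-continuous under uniform convergence.

If $s_j=0$, pick $i$ with $s_i\ge1/p$. Then $\Phi_u(\hat x_j)\le u_i+|\hat x_i-\hat x_j|<0=u_j$, so $j$ does not occur in (\ref{eq:half}). Thus every $s\in\Delta$ belongs to some $E_j$ with $s_j>0$. Under this condition, the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM} asserts that the closed sets $E_j$ have a common point. We fix the corresponding $u$.

The function $\varphi(x)=\Phi_u(\hat x)+\frac12|x|^2$ is a supremum of functions $\xi\cdot x+\frac{1-\sigma}2|x|^2+{\rm const}$, with $|\Xi|\le1$. Hence it is convex, and $\Xi\in\partial\Phi_u(\hat x_j)$ implies $x_j+\xi-\sigma x_j\in\partial\varphi(x_j)$. The map $\Xi\mapsto\xi-\sigma x_j$ is an orthogonal projection on a hyperplane, followed by a linear map of determinant $\sqrt{1+|x_j|^2}$. It therefore sends $\m$ to a measure of density at most one. We conclude that
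$$|\partial\varphi(x_j)|\ge\tfrac12\omega_ng_j\qquad(1\le j\le p).$$

\medskip

{\em Step 4: passage to the limit.} Let $\sum g_j\delta_{x_j}$ converge weakly to $g\,dx$, while the $z_k$ exhaust a dense sequence in $Q$. Up to additive constants and a subsequence, $\Phi_u$ converges locally uniformly to a convex $1$-Lipschitz function $\Phi$. Put $\phi(x)=\Phi(\hat x)$.

The Monge--Amp\`ere measure of a convex function is weakly continuous under locally uniform convergence \cite{Gut}, and the density of its absolutely continuous part is the determinant of the Hessian \cite{McC}. Hence $\phi+\frac12|x|^2$ is convex, with $\det({\rm D}^2\phi+I_n)\ge\frac{\omega_n}2g$ almost everywhere. We also have $|\nabla\phi|\le1+|x|$. Finally, (\ref{eq:constr}) and the continuity of $\pi$ give
\begin{equation}\label{eq:almost}
\phi(\pi(z))\le\phi(z)+2|\pi(z)|\,d(z)+d(z)^2\qquad(z\in Q).
\end{equation}

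\medskip

{\em Step 5: correction at the wall.} For $z\in Q$, with $y=\pi(z)$ and $N=(z-y)/d(z)$, consider
$$q_z(x)=2|y|\,N\cdot(x-y)-4|x-y|^2.$$
This function is positive only in the ball of radius $|y|/4$ centred at $y+|y|N/4$, which is contained in $U$ by (\ref{eq:reach}). In that ball, $|y|\le2|x|$ and $|\nabla q_z|\le2|y|\le4|x|$.

Let $q=\max\{0,\sup_zq_z\}$. It vanishes on $F$, it satisfies $|\nabla q|\le4|x|$, and $q+4|x|^2$ is convex. Moreover $q(z)\ge2|\pi(z)|d(z)-4d(z)^2$ in $Q$. By (\ref{eq:almost}), the function $\psi=\phi+q$ satisfies (a), (b) and (c).
\enpr

\subsection{A local inequality, with an error of first order}

\begin{prop}\label{p:loc}
If $A$ and its load $\mu$ are supported in $\bar B(x_0,\frac12)$, then
$$S_n\|a\|_{n'}\le\int(1+5|x-x_0|)\,d\mu+10\|A\|.$$
\end{prop}

\bepr
Take $x_0=0$. Fix a density $g$, and let $\psi$ be given by Proposition \ref{p:pot}. We must turn $\nabla\psi$ into a smooth inward field. A mollification would not respect (c) at a re-entrant corner, so we first use the Moreau envelope \cite{Mor}
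$$\psi_\lambda(x)=\min_z\left\{\psi(z)+\frac{|x-z|^2}{2\lambda}\right\},\qquad0<\lambda\ll1.$$
By (a), the minimum is reached at a single point $Px$. The function $\psi_\lambda$ is $C^1$, with ${\rm D}^2\psi_\lambda\ge-\frac9{1-9\lambda}I_n$, and $\nabla\psi_\lambda(x)=(x-Px)/\lambda$ is a subgradient of $\psi$ at $Px$. By (b), we have in $B$
$$|Px-x|=O(\lambda),\qquad|\nabla\psi_\lambda|\le1+5|x|+O(\lambda),\qquad0\le\psi-\psi_\lambda\le C\lambda.$$

Let $y\in\partial U$ be a point of differentiability with $|y|\le\frac34$, and let $z=Py$. We claim that $d(z)=O(\lambda^2)$. We may assume $z\in U$, so that $z\in Q$. Write $y'=\pi(z)$ and $d=d(z)$; note that $|y-y'|=O(\lambda)$. The minimality of $z$ and (c) give
$$|y-z|^2\le|y-y'|^2+10\lambda d^2,$$
while (\ref{eq:reach}), applied at $y'$, gives
$$|y-z|^2\ge(1-d)|y-y'|^2+d^2.$$
Hence $(1-10\lambda)d\le|y-y'|^2$, which is the claim. Applying now (\ref{eq:reach}) at $y$, to the point of $F$ nearest to $z$, we obtain, uniformly in $y$,
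\begin{equation}\label{eq:in}
\nabla\psi_\lambda(y)\cdot\nu(y)=\lambda^{-1}(y-z)\cdot\nu(y)\le O(\lambda).
\end{equation}

Choose a smooth $\beta$ with values in $[0,1]$, equal to $0$ near the support of $g$ and to $1$ near $F$. In $B$, define
$$\Psi=\max\{\psi_\lambda,\ \psi-C\lambda\beta\}.$$
It coincides with $\psi$ near the support of $g$, and with $\psi_\lambda$ near $F$. For small $\lambda$, the function $\Psi+5|x|^2$ is convex, and its Hessian determinant is at least $\frac{\omega_n}2g$ almost everywhere. Besides, $|\nabla\Psi|\le1+5|x|+O(\lambda)$.

As $\epsilon\to0$, $\nabla\Psi^\epsilon$ tends to $\nabla\psi_\lambda$ uniformly on $\partial U\cap\bar B(0,\frac34)$. By (\ref{eq:in}), there is $C'$ independent of $\lambda$ such that $X=\nabla\Psi^\epsilon-C'\lambda Z$ is inward in $B(0,\frac34)$ for $\epsilon$ small. Inserting $X$ in (\ref{eq:load}) and using Lemma \ref{l:amgm}, we get
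$$S_n\langle a,g^{1/n}\rangle\le\liminf_{\epsilon\to0}\,\langle A,{\rm D}^2\Psi^\epsilon+10I_n\rangle\le\int(1+5|x|)\,d\mu+10\|A\|+O(\lambda).$$
Let $\lambda\to0$ and apply (\ref{eq:dual}).
\enpr

\subsection{Removing the error}

The point $x_0$ is at our disposal. We choose it so that $|x-x_0|$ is far from being constant, and then exploit the strict convexity of $L^{n'}$.

\begin{lemma}\label{l:centre}
There is $\eta=\eta(n)>0$ with the following property. For every compactly supported probability measure $\kappa$ on $\R^n$ without atoms, there is a point $x_0$ in its support such that $w(x)=|x-x_0|$ satisfies
$$\|w\|_{L^{n'}(\kappa)}\ge(1+\eta)\|w\|_{L^1(\kappa)}.$$
\end{lemma}

\bepr
Let $D_0>0$ be the minimum of $x\mapsto\int|y-x|\,d\kappa(y)$. Some closed ball of radius $2D_0$ has measure at least $\frac12$. The part of the support lying in that ball is covered by at most $9^n$ balls of radius $D_0/2$, centred on the support. One of them, of centre $x_0$, has measure at least $\frac129^{-n}$.

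Put $D=\int w\,d\kappa\ge D_0$. Then $\kappa\{w\le D/2\}\ge\frac129^{-n}$. The function $t^{n'}-1-n'(t-1)$ is non-negative for $t\ge0$, and is bounded below by some $c>0$ on $[0,\frac12]$. Integrating it at $t=w/D$ gives $\int(w/D)^{n'}d\kappa\ge1+\frac c29^{-n}$.
\enpr

Fix $\delta=\delta(n)\le\frac12$ such that $(1+5\delta)^2\le1+\eta$. Let $A$ and $\mu$ be supported in a set of diameter at most $\delta$. By Proposition \ref{p:loc}, $a\in L^{n'}$, and we may assume $a\ne0$. Apply Lemma \ref{l:centre} to the probability measure $\kappa$ proportional to $a^{n'}dx$. We have $w\le\delta$ on the supports of $A$ and $\mu$. The functions
$$\chi_1=\frac{(1-w/\delta)_+}{1+5w}\,,\qquad\chi_2=\frac{\min\{w/\delta,1\}}{1+5w}$$
are Lipschitz with constant $k=5+1/\delta$, and $(1+5w)(\chi_1+\chi_2)=1$. Apply Proposition \ref{p:loc} to $\chi_1A$ and to $\chi_2A$, with the loads (\ref{eq:lipload}), and add the results:
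\begin{equation}\label{eq:two}
S_n\|a\|_{n'}\left(\|\chi_1\|_{L^{n'}(\kappa)}+\|\chi_2\|_{L^{n'}(\kappa)}\right)\le\|\mu\|+c_n\|A\|.
\end{equation}
With $D=\int w\,d\kappa$, we have
$$\|\chi_1\|_{L^{n'}(\kappa)}\ge\int\chi_1\,d\kappa\ge1-kD,\qquad\|\chi_2\|_{L^{n'}(\kappa)}\ge\frac{(1+\eta)D}{\delta(1+5\delta)}\ge kD.$$
The parenthesis in (\ref{eq:two}) is therefore at least $1$. By Lemma \ref{l:loc}, $U$ satisfies ${\rm CI}(S_n,c_n)$. Undoing the dilation, we obtain $K_*(U)\le c_n/r(U)$.

\section{Obstructions}\label{s:obs}

\subsection{The leading constant}

Let $b\in\partial U$ be a point where $U$ has an open convex tangent cone $T_b$. This covers the points of differentiability, and all the boundary points of a convex domain. Put $\theta_b=|T_b\cap B|/\omega_n$.

Take $A=I_n$ in $U\cap B(b,\epsilon)$, and $A=0$ elsewhere. For almost every $\epsilon$, the divergence theorem shows that the area measure of $U\cap\partial B(b,\epsilon)$ is a load. As $\epsilon\to0$,
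$$\|\mu\|\sim n\theta_b\omega_n\epsilon^{n-1},\qquad\|a\|_{n'}\sim(\theta_b\omega_n)^{1/n'}\epsilon^{n-1},\qquad\|A\|=O(\epsilon^n).$$
Thus ${\rm CI}(S,K)$ implies $S\le n(\theta_b\omega_n)^{1/n}$. At a point of differentiability $\theta_b=\frac12$, and this proves the first part of Theorem \ref{th:main}.

If $U$ is convex or $C^1$, each $\xi\in T_b\cap B$ belongs to $V(b,\ell)$ for $\ell$ small. Moreover, if $b_i\to b$ and $\ell_i\to0$, then $V(b_i,\ell_i)\supset V(b,\ell)$ for $i$ large. By compactness, $\theta(0+)\ge\inf_b\theta_b$. This completes the proof of Theorem \ref{th:Lip}.

\subsection{The coefficient of the mass}

We first observe that an inward field $X$ satisfies
\begin{equation}\label{eq:prox}
X(y)\cdot(z-y)\ge0\qquad\hbox{if }y\in\partial U\hbox{ and }B(z,|z-y|)\subset U.
\end{equation}
Indeed, write $U=\{x_n>h(x')\}$ near $y$, and let $v=X(y)+\epsilon e_n$ with $\epsilon>0$. By continuity of $X$, we have $v_n\ge v'\cdot\nabla h$ almost everywhere near $y'$. Hence $x_n-h(x')$ is non-decreasing in the direction $v$, and $y-tv\notin U$ for small $t>0$. This forces $v\cdot(z-y)\ge0$, and we let $\epsilon\to0$.

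\bigskip

Assume ${\rm CI}(S_n,K)$. Let a ball $B(z,R)\subset U$ touch $\partial U$ at two distinct points $y_1,y_2$. The infimum of such radii $R$ is $r(U)$, so we need only prove
\begin{equation}\label{eq:low}
K\ge\frac{\omega_n}{2\pi\omega_{n-1}R}\,.
\end{equation}
The test tensor will consist of two small blocks, pressed against the wall at $y_1$ and $y_2$ by a strut that joins them.

Write $y_2-y_1=se$, with $s>0$ and $|e|=1$, and let $N=(z-y_1)/R$. Then $N\cdot e=s/2R=\sin\alpha$ for some $\alpha\in(0,\frac\pi2]$. Define
$$t=\frac{\omega_n\alpha}{2\pi\omega_{n-1}}\,,\qquad C=\{\xi\in B\,:\,\xi\cdot N>0,\ \xi\cdot e<t\}.$$
The part of $C$ where $\xi\cdot e<0$ is a wedge of angle $\frac\pi2-\alpha$, of volume $\frac{\omega_n}4-t\omega_{n-1}$. The remaining part has a positive volume, less than $t\omega_{n-1}$. Hence $0<|C|<\omega_n/4$.

The boundary of $C$ consists of a spherical part $\Sigma$ and of two flat faces, $\Gamma_0\subset\{\xi\cdot N=0\}$ and $\Gamma_1\subset\{\xi\cdot e=t\}$. The divergence theorem gives $n|C|=|\Sigma|+t|\Gamma_1|$.

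For a segment $[x,x']$ of unit direction $\tau$, let $T[x,x']$ be the tensor $\tau\otimes\tau$ times the length measure. It satisfies
$$\langle T[x,x'],\nabla X\rangle=(X(x')-X(x))\cdot\tau.$$
Put $x(\xi)=y_1+\sqrt\epsilon\,N+\epsilon\xi$. For $\epsilon$ small, $x(\bar C)\subset B(z,R)$. Let $\bar x(\xi)$ be the orthogonal projection of $x(\xi)$ on the bisector hyperplane of $y_1$ and $y_2$, which contains $z$. We define $A$ as the sum of
$$\epsilon^{1-n}I_n{\bf1}_{x(C)}+\int_{\Gamma_0}T[y_1,x(\xi)]\,d\xi+\int_{\Gamma_1}T[x(\xi),\bar x(\xi)]\,d\xi$$
and of its mirror image across the bisector.

Let $X$ be inward. The first term contributes to $\langle A,\nabla X\rangle$ the amount
$$\int_\Sigma X(x(\xi))\cdot\xi-\int_{\Gamma_0}X(x(\xi))\cdot N+\int_{\Gamma_1}X(x(\xi))\cdot e.$$
The integral over $\Gamma_1$ is cancelled by the bars $T[x(\xi),\bar x(\xi)]$, whose contributions on the bisector are cancelled by their mirror images. The bars $T[y_1,x(\xi)]$ have direction $N+O(\sqrt\epsilon)$. They cancel the integral over $\Gamma_0$ and leave the term $-|\Gamma_0|X(y_1)\cdot N$, up to errors bounded by $O(\sqrt\epsilon)\,(|X(y_1)|+\int_{\Gamma_0}|X(x(\xi))|)$. That term is non-positive by (\ref{eq:prox}). The same holds near $y_2$. Thus $A$ has a load $\mu$ with
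$$\|\mu\|=2|\Sigma|+O(\sqrt\epsilon),\qquad\|A\|=s|\Gamma_1|+O(\sqrt\epsilon),\qquad\|a\|_{n'}^{n'}\ge2|C|.$$
Letting $\epsilon\to0$ in (\ref{eq:CI}), we obtain
$$S_n(2|C|)^{1/n'}\le2n|C|+(Ks-2t)|\Gamma_1|.$$
Since $0<|C|<\omega_n/4$, the left-hand side exceeds $2n|C|$. Therefore $K>2t/s$. As $s=2R\sin\alpha\le2R\alpha$, this gives (\ref{eq:low}), and ends the proof of Theorem \ref{th:main}.

\subsection{Beyond Lipschitz graphs}\label{ss:rough}

The definition of a load makes sense in the two domains below, whose boundaries are smooth outside a set of zero area. In both, ${\rm CI}(S,K)$ fails for all $S>0$ and $K\ge0$.

The first is the H\"older cusp $U=\{|x'|^\alpha<x_n<1\}$, with $0<\alpha<1$. Take $A=I_n$ where $x_n<h$, and $A=0$ elsewhere. With $s=h^{1/\alpha}$, the area measure of the section $\{x_n=h\}$ is a load, of mass $\omega_{n-1}s^{n-1}$. The quantities $\|A\|$ and $\|a\|_{n'}$ are of order $hs^{n-1}$ and $(hs^{n-1})^{1/n'}$, respectively. Since $h/s\to\infty$ as $h\to0$, the last one dominates.

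The second example has no scalar counterpart. Attach to the square $(0,1)^2$ the niches $(s,2s)\times(-s,0]$, for $s=4^{-k}$ and $k\ge1$. The resulting domain is a bi-Lipschitz image of the square: one uses rescaled copies of a single map, in disjoint boxes around the niches. So the usual Sobolev and trace inequalities hold in it. Now take $A={\rm diag}(1/s,1)$ in the niche of side $s$, and $A=0$ elsewhere. The length measure of the opening is a load, and
$$\|\mu\|=s,\qquad\|A\|=s+s^2,\qquad\|a\|_2=\sqrt s.$$
Letting $s\to0$ contradicts (\ref{eq:CI}).

\section{Application to inviscid gas dynamics}\label{s:GD}

Here $n=1+d$ and $x=(t,y)$. The mass-momentum tensor
$$A=\begin{pmatrix}\rho&\rho u^T\\ \rho u&\rho u\otimes u+pI_d\end{pmatrix}$$
is positive when $\rho,p\ge0$, and $\det A=\rho p^d$. We call {\em flow} a triple $(\rho,u,p)$ such that $A$ is positive and integrable over $(0,T)\times\Omega$, and
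\begin{equation}\label{eq:flow}
\int_0^T\!\!\int_\Omega A:\nabla X\,dy\,dt\le\left[\int_\Omega(\rho X_0+\rho u\cdot X')\,dy\right]_{t=0}^{t=T}
\end{equation}
for every $C^1$-field $X=(X_0,X')$ such that $X'(t,\cdot)$ is inward in $\Omega$ for all $t$.

For a Lipschitz solution of the Euler equations with $u\cdot\nu=0$, this is Green's formula, in which the term $\int\!\!\int pX'\cdot\nu\le0$ has been dropped. If $\partial\Omega$ is $C^2$, it follows from the usual weak formulation with tangent test fields, by the argument of Appendix \ref{ap:load}.

\bigskip

Choose a convex body $V\subset\R^d$, a smooth field $Y$ on $\R^d$ and positive constants $k,R$ such that, for every $b\in V$,
$$(b-Y)\cdot\nu\le0\ \hbox{ a.e. on }\partial\Omega,\qquad|b-Y|\le R\ \hbox{ and }\ \tfrac12(\nabla Y+\nabla Y^T)\le kI_d\ \hbox{ in }\bar\Omega.$$
In a Lipschitz domain, the unit ball and the transversal field $Z$ of $\Omega$ will do. In a convex domain, we take $V=\bar\Omega$, $Y(y)=y$, $k=1$ and $R={\rm diam}(\Omega)$.

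Given $\tau>0$ and a density $g$ over $(0,T)\times\Omega$, let $\varphi$ be the Brenier potential with target $[-\tau,\tau]\times V$. We apply (\ref{eq:flow}) to $X=\nabla\varphi^\epsilon-(0,Y(y))$. At times $0$ and $T$, we have $\int\rho|u|\le\sqrt{2ME}$. Lemma \ref{l:amgm} and (\ref{eq:dual}) then give
$$n(2\tau|V|)^{1/n}\|a\|_{n'}\le2\tau M+W,$$
where
$$W=k\int_0^T\!\!\int_\Omega(\rho|u|^2+dp)\,dy\,dt+2R\sqrt{2ME}.$$
If $W=0$ or $M=0$, the theorem is trivial. Otherwise we choose $\tau$ by $2\tau M=W/d$, and obtain
$$\int_0^T\!\!\int_\Omega\rho^{\frac1d}p\,dy\,dt=\|a\|_{n'}^{n'}\le\left(\frac M{|V|}\right)^{\frac1d}\frac Wd\,.$$
This proves Theorem \ref{th:GD}.

\appendix

\section{Loads and the normal trace}\label{ap:load}

Let $\partial U$ be of class $C^2$, and let $\Div A$ be a finite measure. We recall from \cite[Appendix A]{Ser_bdd} that
$$\langle\gamma_\nu A,X\rangle=\langle A,\nabla X\rangle+\langle\Div A,X\rangle,\qquad X\in C^1(\bar U;\R^n),$$
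depends only on the restriction of $X$ to $\partial U$. The tangential part is defined by $\langle\gamma_\nu^\tau A,X\rangle=\langle\gamma_\nu A,X-(X\cdot\nu)\nu\rangle$.

\begin{lemma}
A positive tensor has a load if and only if $\Div A$ and $\gamma_\nu^\tau A$ are finite measures. In this case $|\Div A|+|\gamma_\nu^\tau A|$ is a load, of least mass.
\end{lemma}

\bepr
Assume that both are finite measures. Let $f\in C^1(\bar U)$ be non-negative. The field $Y=-f\,(1-d/\epsilon)_+^2\nabla d$ is $C^1$, equals $f\nu$ on $\partial U$, and is supported in $\{d\le\epsilon\}$. Its gradient is
$$\frac2\epsilon\,f\,(1-d/\epsilon)_+\nabla d\otimes\nabla d+O(1)\,{\bf1}_{\{d<\epsilon\}}.$$
Since $A$ is positive,
$$\langle\gamma_\nu A,f\nu\rangle\ge-C\,(\Tr A+|\Div A|)(\{0<d<\epsilon\}),$$
and the right-hand side tends to $0$ with $\epsilon$. Thus $\langle\gamma_\nu A,f\nu\rangle\ge0$. For an inward field $X$, we take $f=-X\cdot\nu$ on $\partial U$ and infer
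$$\langle A,\nabla X\rangle\le-\langle\Div A,X\rangle+\langle\gamma_\nu^\tau A,X\rangle.$$
So $|\Div A|+|\gamma_\nu^\tau A|$ is a load.

Conversely, let $\mu$ be a load. Compactly supported test fields show that $\Div A$ is a finite measure. Take $X_1\in C^1_c(U;\R^n)$, and a $C^1$-field $X_2$ tangent to $\partial U$, both bounded by $1$. Let $\zeta_i\in C_c^1(U;[0,1])$ increase to $1$ and be equal to $1$ on the support of $X_1$. Applying (\ref{eq:load}) to $X_1+(1-\zeta_i)X_2$ and letting $i\to\infty$, we find
$$-\langle\Div A,X_1\rangle+\langle\gamma_\nu^\tau A,X_2\rangle\le\|\mu\|.$$
The supremum over $X_1$ and $X_2$ gives $\|\Div A\|+\|\gamma_\nu^\tau A\|\le\|\mu\|$.
\enpr

Corollary \ref{c:C2} follows from this lemma and Theorem \ref{th:main}.

\end{document}
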